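\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Global classical solutions for a chemotaxis-consumption system with rotational flux components in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper concerns the chemotaxis system
\[
\left\{\;\begin{aligned}
n_t&=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t&=\Delta c-nf(c)
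\end{aligned}\right.\tag{$\star$}
\]
under no-flux boundary conditions in a smoothly bounded domain $\Omega\subseteq\R^N$, $N\ge2$. The sensitivity $S$ is the sum of a positive semidefinite matrix $P(x)$ and a skew-symmetric matrix $A(x,n,c)$, which is bounded together with its $x$-derivative. The rotational part $A$ need not be small and need not vanish on $\partial\Omega$. This includes the fluxes that have been derived for bacteria swimming near surfaces.
\\[0.5em]
Rotation at the boundary destroys the energy structure of the scalar model, and for large data only generalized solutions have been available. We prove that, for increasing and concave $f$ with $f(0)=0$, the system has a global bounded classical solution for initial data of any size, in every dimension, and that this solution converges exponentially to a constant state. The main step is a bound for the chemotactic flux in the boundary layer. It does not use an energy inequality there and is obtained by induction on the local maximum of the signal.
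\end{abstract}

\section{Introduction}

Aerobic bacteria move towards the oxygen that they consume, as described in the model of Tuval et al.\ \cite{Tuval}. Close to a surface, swimming cells follow curved paths, and the macroscopic flux derived for this situation by Xue and Othmer \cite{XO} is not parallel to the signal gradient. If the motion of the surrounding liquid is neglected, the cell density $n$ and the oxygen concentration $c$ satisfy
\begin{equation}\label{problem}
\left\{\;\begin{aligned}
n_t&=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),&&x\in\Omega,\ t>0,\\
c_t&=\Delta c-nf(c),&&x\in\Omega,\ t>0.
\end{aligned}\right.
\end{equation}
The prototypical sensitivity is $S=aI+A$ with $a>0$ and a skew-symmetric matrix $A$ that is significant near $\partial\Omega$.
\\[0.5em]
Much of the work on \eqref{problem} and its fluid-coupled versions is driven by the question whether such a rotation can make the cells aggregate, in particular at the boundary. For non-scalar $S$, classical solutions are known under smallness assumptions \cite{LSWX,CL}, and for a planar parabolic-elliptic variant with Robin conditions \cite{AKL}. For large data, Winkler \cite{W15} constructed generalized solutions of \eqref{problem} in all dimensions. Mass-preserving generalized solutions in the plane were obtained by Winkler \cite{W18} with a Stokes fluid and by Heihoff \cite{H1} with a Navier--Stokes fluid, and these become smooth after some time \cite{W21,H2}. None of these large-data results excludes singularities at intermediate times.
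\\[0.5em]
For $N\ge3$, even the case $S=I$, $f(c)=c$ was open until the recent work of Shi, Wang and Yang. They proved global classical solvability in $\R^3$ with a Stokes fluid \cite{SWY1}, and in bounded domains of any dimension without fluid \cite{SWY2}. Their proofs rest on a local energy inequality that holds up to the boundary.

\paragraph{Main result.}
Let $\Omega\subseteq\R^N$, $N\ge2$, be a bounded domain with smooth boundary. We impose
\begin{equation}\label{bc}
\nabla n\cdot\nu=n(S(x,n,c)\nabla c)\cdot\nu,\qquad\nabla c\cdot\nu=0\qquad\text{on }\partial\Omega
\end{equation}
and
\begin{equation}\label{ic}
n(\cdot,0)=n_0,\quad c(\cdot,0)=c_0\quad\text{with nonnegative }n_0,c_0\in W^{1,\infty}(\Omega),\ n_0\not\equiv0.
\end{equation}
The consumption rate is assumed to satisfy
\begin{equation}\label{fcond}
f\in C^\infty([0,\infty)),\qquad f(0)=0,\qquad f'>0,\qquad f''\le0.
\end{equation}
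The sensitivity has the form $S(x,n,c)=P(x)+A(x,n,c)$ with smooth matrix-valued functions $P$ on $\Ob$ and $A$ on $\Ob\times[0,\infty)^2$ such that
\begin{equation}\label{Scond}
P=P^T\ge0,\qquad A=-A^T,\qquad|A|+|\nabla_xA|\le S_0(c)
\end{equation}
for some nondecreasing function $S_0$.

\begin{theorem}\label{main}
Assume \eqref{fcond} and \eqref{Scond}. Then \eqref{problem}--\eqref{ic} has a global classical solution, which is unique in $C([0,\infty);W^{1,p}(\Omega))\cap C^\infty(\Ob\times(0,\infty))$ for $p>N$. It is bounded, and there are $C,\lambda>0$ such that, with $\overline{n_0}=\frac1{|\Omega|}\int_\Omega n_0$,
\[
\|n(\cdot,t)-\overline{n_0}\|_{L^\infty(\Omega)}+\|c(\cdot,t)\|_{L^\infty(\Omega)}\le Ce^{-\lambda t}\qquad\forall t>0.
\]
\end{theorem}

Thus rotational fluxes of this kind cannot produce a singularity, however strong they are at the boundary. As far as we know, the theorem is new for $N\ge3$ already for $f(c)=c$ and a constant matrix $S=I+A$. We do not treat the coupling to a fluid, nor sensitivities whose symmetric part is indefinite or depends on $(n,c)$.

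\paragraph{Complications: Entropy production at the boundary.}
For constant $S=aI+A$ one has
\[
\ddt\int_\Omega n\ln n+\int_\Omega\frac{|\nabla n|^2}{n}=a\int_\Omega\nabla n\cdot\nabla c+\int_{\partial\Omega}n\,\nu\cdot A\nabla c .
\]
The first term on the right is cancelled by a weighted Dirichlet integral of $c$ (cf.\ \cite{DLM,W12}). So in the interior the rotation is harmless, and we use this in Lemma~\ref{interior}. The boundary integral, however, has no sign and scales exactly like the dissipation. Localization therefore does not make it small, and the method of \cite{SWY1,SWY2} does not apply near $\partial\Omega$. In particular, no standard estimate bounds even the integral of the flux $n|\nabla c|$. Cells might conceivably run along the boundary faster than oxygen diffuses and keep meeting fresh signal.

\paragraph{Main ideas.}
We prove a scale-invariant bound for $\iint n|\nabla c|$ over boundary boxes in terms of the \emph{median} of $n$ at a slightly later time. Medians can be compared for every bounded $S$, because $n$ satisfies a weak Harnack inequality (Lemma~\ref{harnack}). This is a local version of the logarithmic estimates in \cite{W15,H1}. Its proof combines Moser's test functions \cite{Mo} with the moving exponent known from reverse hypercontractivity \cite{Bo}.
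\\[0.5em]
The flux bound is proved by induction on the local maximum $M$ of $c$, in the spirit of the extrapolation method for Carleson measures \cite{LM,HL}. We split a box into many small ones. Those on which $c$ stays below $M$ by a fixed amount are covered by the induction hypothesis. Since cells deplete the signal in their future, the populated boxes among the others all lie close to a single time slice. As the boundary has codimension one, it then suffices to show that the rescaled medians in one time slice are small on average. If they were not, the signal would be depleted along a wide piece of the boundary. The induction hypothesis would then keep the cells from leaving, and their total mass would be too large.
\\[0.5em]
The flux bound implies that $c$ is continuous up to the maximal existence time. Here we follow \cite{SWY1,SWY2} in distinguishing whether the terminal value of $c$ is zero or positive. Continuity of $c$ finally makes the weighted $L^p$ method of Tao \cite{Tao} applicable.

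\section{Local solutions and standard tools}

\begin{lemma}\label{local}
There is a unique maximal solution of \eqref{problem}--\eqref{ic} on an interval $[0,\Tm)$, with the regularity stated in Theorem~\ref{main}. It satisfies $n>0$ in $\Ob\times(0,\Tm)$, $0\le c\le\|c_0\|_{L^\infty(\Omega)}$ and $\int_\Omega n=\int_\Omega n_0$. If $\|n(\cdot,t)\|_{L^p(\Omega)}$ is bounded on $(0,\Tm)$ for some $p>N$, then $\Tm=\infty$, and $n(\cdot,t)$, $t\ge1$, is bounded in some space $C^\alpha(\Ob)$.
\end{lemma}
\begin{proof}
The system is triangular with conormal boundary conditions. Hence \cite[Theorems 14.4 and 14.6]{Am} give a unique maximal smooth solution, which can be continued while it stays in a compact subset of $W^{1,p}(\Omega)$. The pointwise bounds follow from the maximum principle and the mass identity by integration. An $L^p$ bound for $n$ with $p>N$ makes $\nabla c$ bounded and H\"older continuous for positive times. The De Giorgi--Nash and Schauder estimates for conormal problems \cite[Chapter VI]{Li} then bound $n$ first in $C^\alpha$ and then in $C^{1+\alpha}$.
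\end{proof}

We fix this solution and write $b=S\nabla c$. On the range of the solution we have $|S|\le K$, $f'\ge f_0$ and $f_0c\le f(c)\le Cc$ with constants $K,f_0>0$. Constants $C$ depend only on $\Omega$, $S$, $f$, $\|c_0\|_{L^\infty(\Omega)}$ and any indicated parameters.
\\[0.5em]
Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. For $x\in\Ob$ we put
\[
D_r(x)=B_r(x)\cap\Omega,\qquad Q_r(x,t)=D_r(x)\times(t-r^2,t),\qquad\langle g\rangle_{p,E}=\Big(\frac1{|E|}\int_Eg^p\Big)^{1/p}.
\]
We choose $r_0\in(0,1)$ so small that, within distance $100r_0$ of each boundary point and after a rigid motion, $\Omega$ is given by $x_N>\gamma(x')$ with $|\nabla\gamma|\le\frac1{10}$. The \emph{chart} $\Phi(x)=(x',x_N-\gamma(x'))$ flattens the boundary and preserves volume, and $\Phi$ and $\Phi^{-1}$ are $\frac{11}{10}$-Lipschitz. All radii below are at most $r_0$, and all times lie in $(0,\Tm)$. In proofs we often pass to \emph{unit scale} by considering $(r^2n,c)(x_0+r\,\cdot,t_0+r^2\,\cdot)$. The following standard facts hold uniformly under this rescaling.

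\begin{itemize}
\item[(T1)] For $s<s'$ there is a cutoff function $0\le\zeta\le1$ with $\zeta=1$ on $D_s(x)$, $\zeta=0$ outside $D_{s'}(x)$, $\partial_\nu\zeta=0$ and $|\nabla^j\zeta|\le C(s'-s)^{-j}$ for $j=1,2$. Whenever $\partial_\nu\psi=0$,
\begin{equation}\label{massid}
\ddt\int_\Omega n\psi=\int_\Omega n(\psi_t+\Delta\psi+b\cdot\nabla\psi).
\end{equation}
\item[(T2)] Let $[g]^2=\sup_t\int_\Omega g^2+\iint|\nabla g|^2$. If $g$ is supported in a cylinder of bounded size at unit scale, then
\[
\iint|g|^{2+\frac4N}\le C[g]^{2+\frac4N},\qquad\iint_{\{d<s\}}|g|^{2+\frac2N}\le Cs[g]^{2+\frac2N}.
\]
The second bound follows from the first by integrating $\partial_N|g|^{2+2/N}$ in a chart.
\item[(T3)] If a bounded function $\phi\ge0$ satisfies $\phi(s)\le\frac12\phi(s')+a(s'-s)^{-\alpha}$ for $s_0\le s<s'\le s_1$, then $\phi(s_0)\le C_\alpha a(s_1-s_0)^{-\alpha}$ \cite[Lemma V.3.1]{Gi}. Covering and interpolation give the following well-known consequence. If $0<\delta<p_1<p_2$ and $\langle n\rangle_{p_2,Q_s}\le C\langle n\rangle_{p_1,Q_{2s}}$ for all cylinders $Q_{2s}\subseteq Q_{2r}$, then $\langle n\rangle_{p_2,Q_{3r/2}}\le C\langle n\rangle_{\delta,Q_{2r}}$.
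\item[(T4)] For $t\le1$, the Neumann heat kernel satisfies $G(x,y,t)+\sqrt t\,|\nabla_yG(x,y,t)|\le Ct^{-N/2}e^{-|x-y|^2/(Ct)}$. Moreover, $G(x,y,t)\ge t^{-N/2}/C$ if $|x-y|\le\sqrt t\le r_0$ (see e.g.\ \cite[Lemma 2.2]{SWY2}).
\end{itemize}

\section{A priori estimates}

\subsection{Results valid for every bounded sensitivity}

We begin by splitting the signal into a caloric part and the potential of the consumption.

\begin{lemma}\label{signal}
For every cylinder $Q_r=Q_r(x,t)$ we have $\cE(x,t,r):=r^{-N}\iint_{Q_r}|\nabla c|^2\le C$. Moreover, $c=h-w$ in $Q_r$, where
\[
w(y,s)=\iint_{Q_r\cap\{\tau<s\}}G(y,z,s-\tau)\,(nf(c))(z,\tau)\,\mathrm dz\,\mathrm d\tau,\qquad\iint_{Q_r}|\nabla w|^2\le C\iint_{Q_r}nf(c),
\]
and $h$ solves the heat equation in $Q_r$ with $r|\nabla h|+r^2|h_t|\le C$ in $Q_{3r/4}$.
\end{lemma}
\begin{proof}
The first bound follows by testing the second equation with $c\zeta^2$. Duhamel's formula shows that $0\le w\le\|c_0\|_{L^\infty(\Omega)}$, so testing the equation for $w$ with $w$ gives the bound for $\nabla w$. The function $h=c+w$ is bounded and caloric in $Q_r$ with $\partial_\nu h=0$, and local Schauder estimates apply to it.
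\end{proof}

We measure the density by its rescaled median
\[
m(x,t,r)=r^2\sup\Big\{\lambda:\ |\{n(\cdot,t)\ge\lambda\}\cap D_r(x)|\ge\tfrac12|D_r(x)|\Big\}.
\]
For every $p>0$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
2^{-1/p}r^2\langle n(\cdot,t)\rangle_{-p,D_r(x)}\le m(x,t,r)\le2^{1/p}r^2\langle n(\cdot,t)\rangle_{p,D_r(x)}.
\end{equation}

\begin{lemma}\label{harnack}
There is $\delta\in(0,1)$ with the following property. If $L\ge1$, $r,r',\sqrt{t-s}\in[\rho/L,\rho]$ and $|x-x'|\le\rho$, then
\begin{equation}\label{wh}
m(x,s,r)+r^2\langle n(\cdot,s)\rangle_{\delta,D_r(x)}\le C_L\,m(x',t,r').
\end{equation}
Furthermore,
\begin{equation}\label{cons}
r^{-N}\iint_{Q_r(x,t)}nf(c)\le C\big(r^2\langle n(\cdot,t)\rangle_{\delta,D_{2r}(x)}\big)^\delta .
\end{equation}
\end{lemma}
\begin{proof}
Let $v=\ln n-(K^2+1)(c+1)^2$. We have
\[
(\ln n)_t=\nabla\cdot(\nabla\ln n-b)+\nabla\ln n\cdot(\nabla\ln n-b),\qquad(\partial_t-\Delta)(c+1)^2\le-2nf(c)-2|\nabla c|^2 .
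\]
As $c$ is bounded, there is $\theta\in(0,1)$ such that
\begin{equation}\label{vineq}
v_t\ge\nabla\cdot(\nabla v-b)+\theta(|\nabla v|^2+|b|^2)+nf(c),\qquad(\nabla v-b)\cdot\nu=0 .
\end{equation}
Given $D_r(x)$, let $\zeta=(1-|\Phi(\cdot)-\Phi(x)|^2/(\frac32r)^2)_+$, where $\Phi$ is the identity if $B_{2r}(x)\subseteq\Omega$. Then $\zeta\ge\frac25$ on $D_r(x)$ and $\zeta=0$ outside $D_{2r}(x)$. With the probability measure $\mu=\zeta^2\mathrm dx/\int_\Omega\zeta^2$, we claim that
\begin{equation}\label{hardyls}
\int_\Omega g^2|\nabla\zeta|^2\le C\int_\Omega(|\nabla g|^2+r^{-2}g^2)\zeta^2,\qquad\int g^2\ln\frac{g^2}{\int g^2\mathrm d\mu}\,\mathrm d\mu\le Cr^2\int|\nabla g|^2\mathrm d\mu .
\end{equation}
After flattening and scaling, $\zeta=1-|z|^2$ on a convex set $U$, namely the unit ball or its intersection with a half-space containing $0$ in its closure. Then $\int_U\nabla\cdot(g^2\zeta z)\ge0$, which gives $2\int_Ug^2\le2\int_U|g||\nabla g|\zeta+(N+2)\int_Ug^2\zeta$ and hence the first inequality. The second is the Bakry--\'Emery inequality \cite{BGL}, because $-\ln\zeta^2$ is uniformly convex on $U$.

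For $0<|p|\le\theta/8$, we test \eqref{vineq} with $e^{pv}\zeta^2$ and obtain
\[
\frac1p\ddt\int_\Omega e^{pv}\zeta^2\ge\int_\Omega e^{pv}\zeta^2\Big(\frac\theta2|\nabla v|^2+nf(c)\Big)-C\int_\Omega e^{pv}|\nabla\zeta|^2 .
\]
By \eqref{hardyls} with $g=e^{pv/2}$, for all small $|p|$ this yields
\begin{equation}\label{pineq}
\frac1p\ddt\int e^{pv}\mathrm d\mu\ge\int e^{pv}\Big(\frac\theta4|\nabla v|^2+nf(c)-\frac C{r^2}\Big)\mathrm d\mu .
\end{equation}
The function $\Gamma(p,t)=\frac1p\ln\int e^{pv}\mathrm d\mu$ extends smoothly to $p=0$. With $J=\int e^{pv}|\nabla v|^2\mathrm d\mu/\int e^{pv}\mathrm d\mu$, we have $\partial_t\Gamma\ge\frac\theta4J-Cr^{-2}$ by \eqref{pineq}, and $0\le\partial_p\Gamma\le Cr^2J$ by the second inequality in \eqref{hardyls}. Fix $\delta$ small. If $t-s\ge r^2$ and $p$ decreases linearly from $\delta$ to $-\delta$ on $[s,t]$, then $\Gamma(p(\cdot),\cdot)$ has derivative at least $-Cr^{-2}$. Since $v-\ln n$ is bounded,
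\begin{equation}\label{wh0}
\langle n(\cdot,s)\rangle_{\delta,D_r(x)}\le Ce^{C(t-s)/r^2}\langle n(\cdot,t)\rangle_{-\delta,D_r(x)}\qquad\text{if }t-s\ge r^2 .
\end{equation}
To obtain \eqref{wh}, cover $D_r(x)$ and $D_{r'}(x')$ by balls of radius $\epsilon\rho$. Any two of these can be joined by a chain of $k\le C/\epsilon$ such balls, in which consecutive members $D,D'$ share a fixed fraction of their volume. Thus $\langle n\rangle_{-\delta,D}\le C\langle n\rangle_{\delta,D'}$. For small $\epsilon=\epsilon(L)$ we have $(t-s)/k\ge(\epsilon\rho)^2$, so $k$ applications of \eqref{wh0} and \eqref{cheb} prove \eqref{wh}.

Finally, integrating \eqref{pineq} with $p=\delta$ shows that $\iint_{Q_r}(n^{1+\delta}f(c)+r^{-2}n^\delta)\le C\int_{D_{2r}}n^\delta(\cdot,t)$. As $nf(c)\le r^{2\delta}(n^{1+\delta}f(c)+Cr^{-2}n^\delta)$, we get \eqref{cons}.
\end{proof}

The next lemma states that a populated ball depletes the signal in its future.

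\begin{lemma}\label{deplete}
For $L\ge1$ and $\eta>0$ there is $\eps=\eps(L,\eta)\in(0,1)$ with the following property. Let $M>0$, $r,\sqrt{t-s}\in[\rho/L,\rho]$ and $x,y\in\Ob$ with $|x-y|\le\rho$. If $c\le M$ on $D_{4\rho}(x)\times[s,t]$ and $m(x,s,r)\ge\eta$, then $c(y,t)<(1-\eps)M$.
\end{lemma}
\begin{proof}
We take $\rho=1$. Let $I$ and $I'$ be the middle half and the middle quarter of $(s,t)$. The function $z=M-c\ge0$ satisfies $z_t-\Delta z=nf(c)\ge0$ and $\partial_\nu z=0$. After flattening and even reflection, the weak Harnack inequality for supersolutions \cite[Chapter VI]{Li} gives $\int_I\int_{D_2(x)}z\le C_Lz(y,t)$. Testing the equation for $z$ with a cutoff function from (T1) then yields $\int_{I'}\int_{D_1(x)}nf(c)\le C_Lz(y,t)$. For $a=\min\{f_0n,1\}$ we have $aM\le nf(c)+z$, so
\[
M\int_{I'}\int_{D_1(x)}a\le C_Lz(y,t).
\]
By \eqref{wh}, the median of $n$ over $D_1(x)$ is at least $\eta/C_L$ at all times in $I'$. Hence the integral on the left has a positive lower bound depending only on $L$ and $\eta$.
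\end{proof}

Where $c$ is nearly constant, the weighted estimate of \cite{Tao} can be localized.

\begin{lemma}\label{smallosc}
For $p\ge2$ there is $\vartheta_p>0$ such that $\osc_{Q_{2r}(x,t)}c\le\vartheta_p$ implies
\[
\sup_{t-r^2<s<t}\int_{D_r(x)}n^p(\cdot,s)+\iint_{Q_r(x,t)}n^p|\nabla c|^2\le C_pr^N\langle n\rangle^p_{\delta,Q_{2r}(x,t)} .
\]
\end{lemma}
\begin{proof}
Write $\vartheta=\vartheta_p\le1$ and let $\varphi(c)=1+(c-\inf_{Q_{2r}}c)^2/(16\vartheta^2)$, so that $0\le\varphi'\le\frac1{8\vartheta}$ and $\varphi''=\frac1{8\vartheta^2}$. Put $X=n^{p/2-1}|\nabla n|$ and $Z=n^{p/2}|\nabla c|/\vartheta$. Let $\zeta$ equal $1$ on $Q_r$ and vanish near the bottom and the lateral surface of $Q_{2r}$. The consumption term has a favorable sign, and \eqref{bc} removes all boundary integrals. Therefore
\[
\ddt\int n^p\varphi\zeta^2\le\int\zeta^2\Big(-\frac{p^2}2X^2-\frac18Z^2+\frac p4XZ+C_p\vartheta(X^2+Z^2)\Big)+C_p\int\big(\zeta|\nabla\zeta|n^{p/2}(X+Z)+n^p|\partial_t\zeta^2|\big).
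\]
As $\frac p4XZ\le\frac{p^2}4X^2+\frac1{16}Z^2$, for small $\vartheta$ we obtain
\[
[\zeta n^{p/2}]^2+\iint\zeta^2n^p|\nabla c|^2\le C_pr^{-2}\iint_{Q_{2r}}n^p .
\]
The same holds on all subcylinders. By (T2) and (T3), $\langle n\rangle_{p,Q_{3r/2}}\le C_p\langle n\rangle_{\delta,Q_{2r}}$. Applying the last display to cylinders of radius $r/4$ that cover $Q_r$ completes the proof.
\end{proof}

\subsection{An interior estimate based on the entropy}

The following lemma is the only place where the structure of $S$ and the concavity of $f$ are needed. It is a variant of the normalized entropy estimate in \cite{SWY1,SWY2}. Subtracting the caloric part of $c$ makes it homogeneous in $n$.

\begin{lemma}\label{interior}
Let $B_{2r}(x)\subseteq\Omega$ and $\lambda=r^2\langle n\rangle_{\delta,Q_{2r}(x,t)}$. Then for every measurable $Z\subseteq Q_r(x,t)$,
\[
r^{-N}\iint_Zn\le C\lambda,\qquad r^{1-N}\iint_Zn|\nabla c|\le C\lambda\Big(r^{-N}\iint_Z|\nabla c|^2\Big)^{1/N}.
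\]
\end{lemma}
\begin{proof}
We take $r=1$ and apply Lemma~\ref{signal} on $Q_2$. The field $\xi=\nabla c-\nabla h$ satisfies
\[
(\partial_t-\Delta)\xi=-\nabla(nf(c)),\qquad\iint_{Q_2}|\xi|^2\le C\iint_{Q_2}n,
\]
and $|\nabla h|\le C$ on $Q_{3/2}$. Let $\zeta$ equal $1$ on $Q_1$ and vanish outside $Q_{3/2}$ and near its bottom. For $\gamma\in(0,1)$ put $P_\gamma=P+\gamma I$ and $g=f(c)+\gamma$. Concavity of $f$ gives $(\partial_t-\Delta)g\ge-f'fn$. With $\chi_k=\partial_k\xi-\xi\,\partial_kg/g$ we have
\[
P_\gamma:(\partial_t-\Delta)\frac{\xi\otimes\xi}{2g}=-\frac{\xi\cdot P_\gamma\nabla(nf)}g-\frac{\xi\cdot P_\gamma\xi}{2g^2}(\partial_t-\Delta)g-\frac1g\sum_k\chi_k\cdot P_\gamma\chi_k .
\]
We multiply by $\zeta^2$ and move the Laplacian onto $\zeta^2P_\gamma$. Using $f\le g$ and $\nabla c=\xi+\nabla h$, we find
\begin{equation}\label{fisher}
\ddt\int\zeta^2\frac{\xi\cdot P_\gamma\xi}{2g}+\frac{f_0}2\int\zeta^2n\frac{\xi\cdot P_\gamma\xi}g\le-\int\zeta^2\frac fg\nabla n\cdot P_\gamma\xi+C_\gamma\int_{B_2}(\zeta^2n|\xi|+|\xi|^2).
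\end{equation}
Let $\kappa=\langle n\rangle_{1+1/N,Q_2}$ and $H=n\ln(n/\kappa)-n+\kappa\ge0$. Then
\begin{equation}\label{entropy}
\ddt\int\zeta^2H+\int\zeta^2\frac{|\nabla n|^2}n=\int\zeta^2\nabla n\cdot S\nabla c-2\int\zeta\ln\frac n\kappa\,\nabla\zeta\cdot(\nabla n-nb)+\int H\partial_t\zeta^2 .
\end{equation}
For $\mathcal A(x,n,c)=\int_0^nA(x,s,c)\,\mathrm ds$, skew-symmetry gives
\[
\nabla n\cdot A\nabla c=\nabla\cdot(\mathcal A\nabla c)-\sum_{i,j}(\partial_{x_i}\mathcal A_{ij})\,\partial_jc .
\]
Hence $|\int\zeta^2\nabla n\cdot A\nabla c|\le C\int\zeta n|\nabla c|$. The symmetric parts in \eqref{fisher} and \eqref{entropy} combine to
\[
\nabla n\cdot\Big(P\nabla c-\frac fgP_\gamma\xi\Big)=\nabla n\cdot\Big(P\nabla h+\frac\gamma gP_\gamma\xi-\gamma\xi\Big)\le\frac34\frac{|\nabla n|^2}n+Cn+C\gamma\,n\frac{\xi\cdot P_\gamma\xi}g ,
\]
with $C$ independent of $\gamma$. We fix $\gamma$ with $C\gamma\le f_0/4$, add \eqref{fisher} and \eqref{entropy}, and absorb the remaining terms by Young's inequality. This gives
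\[
\sup_t\int\zeta^2H+\iint\zeta^2\Big(\frac{|\nabla n|^2}n+n|\nabla c|^2\Big)\le C\iint_{Q_2}\Big(n\ln^2\frac n\kappa+n+\kappa\Big)\le C\kappa .
\]
As $n\le H+C\kappa$, we get $[\zeta\sqrt n]^2\le C\kappa$, and (T2) yields $\langle n\rangle_{1+2/N,Q_1}\le C\kappa$. These estimates hold on all subcylinders. So (T3) and a covering as in Lemma~\ref{smallosc} show that
\[
\langle n\rangle_{1+2/N,Q_1}+\iint_{Q_1}n|\nabla c|^2\le C\lambda .
\]
It remains to apply H\"older's inequality on $Z$ to the factorization $n|\nabla c|=(n|\nabla c|^2)^{\frac12-\frac1N}(n^{1+\frac2N})^{\frac12}(|\nabla c|^2)^{\frac1N}$.
\end{proof}

\subsection{Sparsely populated parts of the boundary layer}

A \emph{box} of size $\rho=\rho_R\le r_0/(100N)$ is a set
\[
R=\Phi^{-1}\big(I\times(0,\rho)\big)\times(t_R-\rho^2,t_R+\rho^2).
\]
Here $\Phi$ is a chart, and the \emph{base} $I\subseteq\R^{N-1}$ is a cube of side $\rho$ within distance $10r_0$ of the origin. We identify $I$ with the corresponding piece of $\partial\Omega$ and denote its center by $x_R$. We put
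\[
R^*=D_{20N\rho}(x_R)\times\big(t_R-(20N\rho)^2,\,t_R+(20N\rho)^2\big)
\]
and only consider boxes for which the closure of this time interval lies in $(0,\Tm)$. We further write
\[
m(R)=m(x_R,t_R+2\rho^2,\rho),\qquad F(R)=\rho^{-N}\iint_Rn(1+\rho|\nabla c|),\qquad E(R)=\rho^{-N}\iint_R|\nabla c|^2\le C.
\]
For a box $R'$ of smaller size,
\begin{equation}\label{scaleF}
\rho_R^{-N}\iint_{R'}n(1+\rho_R|\nabla c|)\le(\rho_{R'}/\rho_R)^{N-1}F(R').
\end{equation}
For $\tau\in(0,1)$ let $R^\tau=R\cap\{\Phi_N\ge\tau\rho\}$. Covering this set by interior cylinders and using Lemma~\ref{interior} and \eqref{wh}, we obtain
\begin{equation}\label{upper}
\rho^{-N}\iint_{R^\tau}n\le C_\tau m(R),\qquad\rho^{1-N}\iint_{R^\tau}n|\nabla c|\le C_\tau m(R)E(R)^{1/N}.
\end{equation}
Given an odd integer $q\ge5$, the set $R\setminus R^{1/q}$ splits, up to a null set, into $q^{N+1}$ boxes of size $\rho/q$. We call them the \emph{children} of $R$. All descendants $R'$ of $R$ satisfy $R'^*\subseteq R^*$. From now on, $\sigma=\frac1{2N}$.

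\begin{lemma}\label{onestep}
There are an odd $q\ge5$ with $q^{-\sigma}\le\frac12$ and $\eps_0\in(0,1)$ such that $m(R)\le\eps_0$ implies
\[
q^{1-N}\sum_{R'\text{ child of }R}m(R')^{1+\sigma}\le q^{-3\sigma/2}m(R)^{1+\sigma}.
\]
\end{lemma}
\begin{proof}
Let $\rho=1$, $t_R=0$, $\lambda=m(R)$ and $r=1/q$. Constants without a subscript $q$ do not depend on $q$. We apply Lemma~\ref{signal} on $Q_{4N}(x_R,\frac32)$. By \eqref{cons} and \eqref{wh}, on $Q=Q_{3N}(x_R,\frac32)$ we have
\[
|b|^2\le C+C|\nabla w|^2,\qquad\iint_Q|\nabla w|^2\le C\lambda^\delta,\qquad\iint_Q(n/\lambda)^\delta\le C.
\]
Again by \eqref{wh}, there is $\Lambda=\Lambda_q\ge1$ such that the median of $y=n/\lambda$ over $D_r(x_{R'})$ is at most $\Lambda$, for every child $R'$ and all times in $[-1,\frac54]$. We choose $\eps_0$ with $\Lambda\eps_0^\delta\le1$ and put $Y=y/(1+y/\Lambda)$.

For $p\in(0,1)$, the concave function $\Psi(y)=Y^p$ satisfies
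\[
\Psi\le\Lambda,\qquad y\Psi'\le\Psi,\qquad y^2|\Psi''|\le3\Psi,\qquad\Psi'^2\le\tfrac p{1-p}\Psi|\Psi''|.
\]
Let $\zeta$ be a cutoff function in $Q$ that vanishes near the top, the bottom and the lateral surface. Then
\begin{align*}
\ddt\int\Psi\zeta^2&=\int|\Psi''|\zeta^2\,\nabla y\cdot(\nabla y-yb)-2\int\Psi'\zeta\nabla\zeta\cdot(\nabla y-yb)+\int\Psi\,\partial_t\zeta^2\\
&\ge\frac14\int|\Psi''||\nabla y|^2\zeta^2-C_p\int\Psi\big(|b|^2\zeta^2+|\nabla\zeta|^2+|\partial_t\zeta^2|\big).
\end{align*}
We integrate up to the top of $Q$ and use $\iint_Q\Psi|\nabla w|^2\le C\Lambda\lambda^\delta\le C$. This gives
\[
[\zeta Y^{p/2}]^2\le C_{p,\zeta}\Big(1+\iint_{\operatorname{supp}\zeta}Y^p\Big).
\]
Starting from $\iint_QY^\delta\le C$, finitely many applications of this estimate and (T2) bound $[\zeta Y^{p/2}]$ for $p=(1+\sigma)/(1+\frac1N)<1$, with $\zeta=1$ on $Q'=D_{2N}(x_R)\times(-\frac54,\frac54)$. The second inequality in (T2) then yields
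\begin{equation}\label{layer}
\iint_{Q'\cap\{d<r\}}Y^{1+\sigma}\le Cr .
\end{equation}
Let $R'$ be a child and $Z_{R'}=D_r(x_{R'})\times(t_{R'}+3r^2,t_{R'}+4r^2)$. At each time in this cylinder, $m(R')\le Cr^2\lambda\operatorname{med}y$ by \eqref{wh}, where $\operatorname{med}y\le\Lambda$ is the median over $D_r(x_{R'})$. Thus $Y\ge\frac12\operatorname{med}y$ on half of this ball, and
\[
m(R')^{1+\sigma}\le C\lambda^{1+\sigma}r^{2\sigma-N}\iint_{Z_{R'}}Y^{1+\sigma}.
\]
The sets $Z_{R'}$ have bounded overlap and lie in $Q'\cap\{d<r\}$. By \eqref{layer}, $q^{1-N}\sum m(R')^{1+\sigma}\le Cq^{-2\sigma}\lambda^{1+\sigma}$, and the claim follows for large $q$.
\end{proof}

We fix $q$ and $\eps_0$. Iterating the lemma controls a sparsely populated box outside a small family of exceptional descendants.

\begin{lemma}\label{stopping}
If $m(R)\le\eps_0$, there is a family $\mathcal S$ of descendants of $R$ such that, with $\rho=\rho_R$ and $Z=R\setminus\bigcup\mathcal S$,
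\[
\sum_{R'\in\mathcal S}\Big(\frac{\rho_{R'}}\rho\Big)^{N-1}m(R')\le Cm(R)^{1+\sigma},\qquad\rho^{-N}\iint_Zn\le Cm(R),\qquad\rho^{1-N}\iint_Zn|\nabla c|\le Cm(R)E(R)^{\frac\sigma{1+\sigma}} .
\]
\end{lemma}
\begin{proof}
Let $\rho=1$, $r_k=q^{-k}$ and $\mathcal T_0=\{R\}$. We put a child $R'$ of a member of $\mathcal T_k$ into $\mathcal T_{k+1}$ if $m(R')\le\eps_0$, and into $\mathcal S_{k+1}$ otherwise. By Lemma~\ref{onestep},
\[
r_k^{N-1}\sum_{\mathcal T_k\cup\mathcal S_k}m(R')^{1+\sigma}\le r_k^{3\sigma/2}m(R)^{1+\sigma}.
\]
Since $m(R')\le\eps_0^{-\sigma}m(R')^{1+\sigma}$ on $\mathcal S=\bigcup_k\mathcal S_k$, the first claim follows.

Up to a null set, $Z$ is the union of the sets $(R')^{1/q}$ with $R'\in\bigcup_k\mathcal T_k$. We have $\#\mathcal T_k\le r_k^{-N-1}$, $\sum_{\mathcal T_k}E(R')\le r_k^{-N}E(R)$ and $E(R')^{1/N}\le CE(R')^{\sigma/(1+\sigma)}$. By \eqref{upper} and H\"older's inequality, generation $k$ contributes at most
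\[
Cr_k^{N-1}\sum_{\mathcal T_k}m(R')E(R')^{\frac\sigma{1+\sigma}}\le Cr_k^{\frac\sigma{2(1+\sigma)}}m(R)E(R)^{\frac\sigma{1+\sigma}}
\]
to $\iint_Zn|\nabla c|$, and at most $Cr_k^N\sum_{\mathcal T_k}m(R')\le Cr_k^{1-\frac\sigma{2(1+\sigma)}}m(R)$ to $\iint_Zn$. Both bounds are summable in $k$.
\end{proof}

\subsection{A flux bound by induction on the signal level}

\begin{definition}
For $M>0$, we say that $(H_M)$ holds if there is $\Theta_M<\infty$ such that $F(R)\le\Theta_M\,m(R)$ for every box $R$ with $c\le M$ on $R^*$.
\end{definition}

Clearly $(H_M)$ implies $(H_{M'})$ for $M'<M$. Our goal is to prove $(H_M)$ for all $M$.

\begin{lemma}\label{base}
$(H_M)$ holds for small $M$. Moreover, if $(H_M)$ holds and $c\le M$ at all points of $D_{2r}(x)\times(t-2r^2,t+2r^2)$ with $d<r$, then
\begin{equation}\label{general}
\int_{t-r^2}^{t+r^2}\int_{D_r(x)}n(1+r|\nabla c|)\le Cr^Nm(x,t+2r^2,r),
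\end{equation}
where $C$ also depends on $\Theta_M$.
\end{lemma}
\begin{proof}
For $M\le\vartheta_2$, cover $R$ by cylinders of radius $\rho_R/2$. Then Lemma~\ref{smallosc} with $p=2$, the Cauchy--Schwarz inequality and \eqref{wh} give $(H_M)$. For \eqref{general}, cover the domain of integration by a bounded number of boxes of size $r/(100N)$ and interior cylinders of comparable size. Apply $(H_M)$ to the former and Lemma~\ref{interior} to the latter, and compare the resulting medians and means with $m(x,t+2r^2,r)$ by \eqref{wh}.
\end{proof}

We next show that cells cannot escape from a wide, densely populated piece of the boundary. They deplete the signal there, which brings the induction hypothesis into play.

\begin{lemma}\label{trapped}
Let $\eta>0$ and $M'=(1-\eps(2,\eta))M$, and assume $(H_{M'})$. Let $x_0\in\partial\Omega$ and $0<r\le a/256$. Suppose that $c\le M$ on $D_{6a}(x_0)\times[t_0,t_0+a^2]$ and that
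\begin{equation}\label{dense}
m(y,t_0+s^2,s)\ge\eta\qquad\forall y\in\partial\Omega\cap B_{2a}(x_0),\ s\in[r,a].
\end{equation}
Then
\[
\int_{D_{a/2}(x_0)}n(\cdot,t_0+16r^2)\le Ca^{N-2}m(x_0,t_0+a^2,a),
\]
where $C$ depends on $\Theta_{M'}$ but not on $r$.
\end{lemma}
\begin{proof}
Let $a=1$ and $t_0=0$, and center all balls at $x_0$. Suppose that $x\in D_1$, $2r^2\le t\le1$ and $d(x)<\sqrt t$. We apply \eqref{dense} at the boundary point nearest to $x$ with $s=\sqrt{t/2}$. Lemma~\ref{deplete} with $\rho=\sqrt t$ then gives $c(x,t)\le M'$.

Let $t_j=4^{-j}$, and consider indices $j\ge5$ with $t_{j+1}\ge4r^2$. By the above, \eqref{general} applies with radius $2^{-j-2}$ and centers in $D_{7/8}\times[t_{j+1},t_j]$. Summing over a cover and using \eqref{wh} and \eqref{cheb}, we obtain for $s\le\frac78$
\begin{equation}\label{slab}
\int_{t_{j+1}}^{t_j}\int_{D_s}n(1+2^{-j}|\nabla c|)\le C4^{-j}\int_{D_{s+2^{-j-2}}}n(\cdot,t_{j-1}).
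\end{equation}
For $j=5$, the left-hand side is also at most $Cm(x_0,1,1)$, by \eqref{general} and \eqref{wh}.

Put $a_j=\frac12+2^{-2-j/2}$ and $\mu_j=\sup_{t\in[t_j,t_5]}\int_{D_{a_j}}n(\cdot,t)$. The bound for $j=5$ and \eqref{massid} give $\mu_6\le Cm(x_0,1,1)$. For $j\ge6$ we have $\frac12(a_j-a_{j+1})\ge2^{-j/2}/28\ge2^{-j-2}$. We use \eqref{massid} on $[t,t_j]$ for $t\in[t_{j+1},t_j]$, with a cutoff function between the radii $a_{j+1}$ and $\frac12(a_j+a_{j+1})$. By \eqref{slab},
\[
\mu_{j+1}\le\mu_j+C\big(2^j4^{-j}+2^{j/2}2^{-j}\big)\mu_j\le(1+C2^{-j/2})\mu_j .
\]
The product of these factors converges. We can continue until $t_{j+1}\le16r^2$, which proves the claim.
\end{proof}

This implies that, in any single time slice, the medians become small on average. Put $\eta_0=\eps_0/(2C_{2Nq})$ with the constant from \eqref{wh}, and $\eps_1=\eps(2,\eta_0)$. Neither number depends on $M$.

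\begin{lemma}\label{slice}
Assume $(H_{(1-\eps_1)M})$. For every $\omega>0$ there is $r_\omega\in(0,\frac15]$ with the following property. Let $R$ be a box of size $\rho$ with $c\le M$ on $R^*$, and let $t_0\in[t_R-\rho^2,t_R+\frac54\rho^2]$. Then there are boxes $R_j$ with $t_{R_j}=t_0$, $R_j^*\subseteq R^*$ and sizes $\rho_j\in[r_\omega\rho,\rho/q]$, whose bases partition the base of $R$, such that
\[
\sum_j(\rho_j/\rho)^{N-1}m(R_j)\le\omega\,(m(R)+1).
\]
\end{lemma}
\begin{proof}
Call a descendant of a box \emph{central} if it has the same central time. As $q$ is odd, the bases of the central descendants of any one generation partition the base. Consider a box $R'$ with $c\le M$ on $R'^*$, rescaled to size $1$ and central time $0$. By \eqref{wh}, its central descendants of generation $k$ satisfy $m(R'')\le C_km(R')$.

Let $k$ be large, $r=2q^{-k}$ and $a=\frac18$. Suppose that \eqref{dense} holds with $\eta=\eta_0$ at a point $x_0$ of the base. By \eqref{wh} and \eqref{cheb}, each central descendant $R''$ of generation $k$ satisfies $m(R'')\le Cr^{2-N}\int_{D_{r/2}(x_{R''})}n(\cdot,16r^2)$. Lemma~\ref{trapped} therefore gives
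\begin{equation}\label{gain}
q^{k(1-N)}\sum_{x_{R''}\in B_{1/32}(x_0)}m(R'')\le Cq^{-k}m(R'),
\end{equation}
where the sum runs over these descendants and $C$ is independent of $k$. We distinguish three cases.

\emph{Small boxes.} If $m(R')\le\eps_0$, then by Lemma~\ref{onestep} and Jensen's inequality, the average of $m$ over the central children is at most $\frac12m(R')$.

\emph{Large boxes.} There are $k_1$ and $m_1>\eps_0$ such that $m(R')\ge m_1$ implies that the average of $m$ over the central descendants of generation $k_1$ is at most $\frac12m(R')$. To see this, cover the base by finitely many balls $B_{1/32}(x_0)$, and choose $k_1$ so large that the sum of the corresponding bounds \eqref{gain} is at most $\frac12m(R')$. If all central descendants of generation $k_1$ have $m\le m_1/2$, there is nothing to prove. If one of them has $m>m_1/2$, then \eqref{wh} yields \eqref{dense} at every $x_0$ in the base, provided that $m_1$ is large in terms of $k_1$.

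\emph{Moderate boxes.} There is $k_2$ such that every $R'$ with $\eps_0<m(R')<m_1$ has a central descendant of generation at most $k_2$ with $m\le\eps_0/2$. Suppose otherwise, and let $k=k_2$. For $y\in\partial\Omega\cap B_{1/4}(x_{R'})$ and $s\in[r,\frac18]$, choose a central descendant with $y$ in its base and with size in $(\frac s{2q},\frac s2]$. Then \eqref{wh} gives $m(y,s^2,s)\ge\eta_0$. So \eqref{dense} holds at $x_0=x_{R'}$, and \eqref{gain} yields $\eps_0\le Cq^{-k_2}m_1$. This is false for large $k_2$.

We now define the \emph{successors} of $R'$. They are its central descendants of generation $1$ if $R'$ is small, and of generation $k_1$ if $R'$ is large. If $R'$ is moderate, we take a generation at most $k_2$ that contains a box with $m\le\eps_0/2$. Start with the $q^{N-1}$ boxes of size $\rho/q$ and central time $t_0$ over the base of $R$, and pass to successors repeatedly. For a point in the base of $R$, let $X_i$ be the value of $m$ on the $i$-th box above this point. We write $\mathbb E$ and $\mathbb P$ for averages and proportions with respect to Lebesgue measure on the base. Then $X_0\le Cm(R)$. With $p_i=\mathbb P(\eps_0<X_i<m_1)$ and $\kappa=q^{k_2(1-N)}$, the three cases give
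\[
\mathbb E\min\{X_{i+1},\eps_0\}\le\mathbb E\min\{X_i,\eps_0\}-\tfrac12\kappa\eps_0p_i,\qquad\mathbb EX_{i+1}\le\tfrac12\mathbb EX_i+C'p_i ,
\]
where $C'$ depends on $k_2$ and $m_1$. The first inequality shows that $\sum_ip_i\le2/\kappa$. The second then gives $\sum_i\mathbb EX_i\le C''(m(R)+1)$. Hence $\mathbb EX_i\le\omega(m(R)+1)$ for some $i\le C''/\omega$. The boxes of this step have all the required properties, since their relative sizes are at least $q^{-1-i\max\{k_1,k_2\}}$.
\end{proof}

We can now close the induction.

\begin{lemma}\label{flux}
$(H_M)$ holds for every $M>0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{base}, $M_*=\sup\{M:(H_M)\text{ holds}\}$ is positive. Suppose that it is finite. We will choose $\eps_3\in(0,\eps_1]$ and prove $(H_M)$ for $M=M_*/(1-\eps_3/2)>M_*$. Note that $(1-\eps_3)M<M_*$.

Fix a compact interval in $(0,\Tm)$. Let $\Theta$ be the supremum of $F(R)/m(R)$ over all boxes such that $c\le M$ on $R^*$ and the time interval of $R^*$ lies in this interval. As the solution is smooth and $n$ is positive there, $\Theta<\infty$. It suffices to show that each such box satisfies
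\begin{equation}\label{goal}
F(R)\le\big(C+\tfrac12\Theta\big)m(R)
\end{equation}
with $C$ independent of the interval. We take $\rho_R=1$ and $t_R=0$.

If $m(R)\le\eps_0$, then Lemma~\ref{stopping} and \eqref{scaleF} give $F(R)\le Cm(R)+C\Theta m(R)^{1+\sigma}$. So there is $\eps_2\in(0,\eps_0]$, independent of $M$, such that \eqref{goal} holds whenever $m(R)\le\eps_2$.

Now let $m(R)>\eps_2$. We choose the following parameters in order. Take $\omega$ with $\omega(1+1/\eps_2)\le\frac14$. Take $r_\omega$ from Lemma~\ref{slice} for the level $M_*/(1-\eps_1/2)\ge M$, where the hypothesis of that lemma holds by the definition of $M_*$. Finally, take
\[
r=q^{-k}\le\frac{r_\omega}{40N},\qquad\eta=\frac{\eps_2r^2}4,\qquad\eps_3=\min\{\eps_1,\eps(3N/r,\eta)\}.
\]
Let $t_0$ be the last time in $[-1,\frac54]$ at which $c\ge(1-\eps_3)M$ somewhere in $\overline{D_{2N}(x_R)}$, and let $t_0=-1$ if there is no such time. By \eqref{upper}, the set $R^r$ contributes at most $Cm(R)$ to $F(R)$. The rest of $R$ consists of the $r^{-N-1}$ descendants $R'$ of generation $k$, which we divide into three groups.

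If $t_{R'}\ge t_0+\frac12r_\omega^2$, then $R'^*\subseteq D_{2N}(x_R)\times(t_0,\frac54)$, where $c<(1-\eps_3)M$. By $(H_{(1-\eps_3)M})$ and \eqref{wh}, these boxes contribute at most $Cm(R)$.

If $t_{R'}\le t_0-\frac12r_\omega^2$, then $t_0>-1$. So $c(y,t_0)\ge(1-\eps_3)M$ for some $y$ with $|y-x_{R'}|\le3N$. As $t_{R'}+2r^2\le t_0-r^2$, Lemma~\ref{deplete} with $\rho=3N$ forces $m(R')<\eta$. By \eqref{scaleF}, these boxes contribute at most $\Theta r^{-2}\eta\le\frac14\Theta m(R)$.

The remaining boxes lie in $\{\Phi_N<r_\omega,\ |t-t_0|<r_\omega^2\}$. Up to a null set, they are therefore contained in the union of the boxes $R_j$ from Lemma~\ref{slice}. By \eqref{scaleF}, they contribute at most $\Theta\omega(m(R)+1)\le\frac14\Theta m(R)$.

This proves \eqref{goal}. Hence $\Theta\le2C$ and $(H_M)$ holds, which contradicts the definition of $M_*$.
\end{proof}

\subsection{Continuity of the signal at the maximal existence time}

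From now on, \eqref{general} is available without any condition on $c$. We first convert it into estimates that do not refer to later times. Put
\[
\cM(x,t,r)=r^{-N}\iint_{Q_r(x,t)}n .
\]

\begin{lemma}\label{backward}
For $x\in\Ob$ and $2r^2<t<\Tm$,
\begin{equation}\label{back}
\iint_{Q_r(x,t)}n(1+r|\nabla c|)\le Cr^2\int_{D_{2r}(x)}n(\cdot,t),\qquad\int_{D_{r/2}(x)}n(\cdot,t)\le Cr^{N-2}\cM(x,t,r).
\end{equation}
\end{lemma}
\begin{proof}
For $j\ge0$, let $r_j=2^{-j-2}r$ and $Z_j=D_r(x)\times[t-4^{-j}r^2,t-4^{-j-1}r^2]$. Cover $Z_j$ by cylinders of radius $r_j$, and apply \eqref{general}, \eqref{wh} and \eqref{cheb}. This gives $\iint_{Z_j}n(1+r_j|\nabla c|)\le Cr_j^2\int_{D_{2r}}n(\cdot,t)$. Summation over $j$ proves the first inequality.

Now let $\frac r2\le s<s'\le r$, $\ell=s'-s$ and $\tau=\kappa\ell$ with $\kappa\le\frac14$. The first inequality, applied on cylinders of radius $\tau$, shows that
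\[
\int_{t-\tau^2}^t\int_{D_{s+\ell/2}}n(1+\tau|\nabla c|)\le C\tau^2\int_{D_{s'}}n(\cdot,t).
\]
We use \eqref{massid} on $[t',t]$ with a cutoff function between the radii $s$ and $s+\ell/2$, and average over $t'\in(t-\tau^2,t)$. The result is
\[
\int_{D_s}n(\cdot,t)\le\frac1{\kappa^2\ell^2}\iint_{Q_r}n+C\kappa\int_{D_{s'}}n(\cdot,t).
\]
For small $\kappa$, (T3) gives the second inequality.
\end{proof}

\begin{lemma}\label{decay}
There are $\theta\in(0,\frac1{16}]$ and $\eps_4>0$ such that, for $x\in\Ob$ and $2r^2<t<\Tm$,
\[
\cM(x,t,r)+\cE(x,t,r)\le\eps_4\quad\Longrightarrow\quad\cM(x,t,\theta r)\le\tfrac12\cM(x,t,r).
\]
\end{lemma}
\begin{proof}
We take $r=1$ and write $\cM=\cM(x,t,1)$. Let $\tau\in(0,\frac18)$. By \eqref{back},
\[
\int_{t-\tau^2}^t\int_{D_{1/4}}n|\nabla c|\le C\tau\int_{D_{1/2}}n(\cdot,t)\le C\tau\cM .
\]
Cover the rest of $Q_{1/4}$ by boxes $R$ of size $\tau/(100N)$ and interior cylinders of comparable size. By \eqref{wh} and \eqref{cheb}, $m(R)\le C_\tau\cM$, and clearly $E(R)\le C_\tau\eps_4$. For small $\eps_4$ we apply Lemmas~\ref{stopping} and~\ref{flux} to the boxes and Lemma~\ref{interior} to the cylinders. Altogether,
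\[
\iint_{Q_{1/4}}n|\nabla c|\le\omega\cM,\qquad\omega=C\tau+C_\tau\eps_4^{\sigma/(1+\sigma)} .
\]
For $t_1\in(t-\theta^2,t)$ we use \eqref{massid} with $\psi(y,s)=G(x,y,t_1-s+\theta^2)\zeta(y,s)$. Here $\zeta=1$ on $Q_{1/8}$, $\partial_\nu\zeta=0$, and $\zeta$ vanishes outside $Q_{1/4}$ and near its bottom. By (T4) we have $|\psi_s+\Delta\psi|\le C$ and $|\nabla\psi|\le C\theta^{-N-1}$, and $\psi(\cdot,t_1)\ge\theta^{-N}/C$ on $D_\theta(x)$. Hence
\[
\theta^{-N}\int_{D_\theta(x)}n(\cdot,t_1)\le C(1+\theta^{-N-1}\omega)\cM .
\]
Integration in $t_1$ gives $\cM(x,t,\theta)\le C\theta^2(1+\theta^{-N-1}\omega)\cM$. We choose first $\theta$, then $\tau$, and then $\eps_4$ small.
\end{proof}

\begin{lemma}\label{continuity}
If $T=\Tm<\infty$, then $\osc_{Q_r(x_0,T)}c\to0$ as $r\searrow0$ for every $x_0\in\Ob$.
\end{lemma}
\begin{proof}
Write $Q_r=Q_r(x_0,T)$ and $\cM(r)=\cM(x_0,T,r)$, which is finite by mass conservation. As $r\searrow0$, $M(r)=\sup_{Q_r}c$ decreases to a limit $c_\sharp$. If $c_\sharp=0$, we are done. So let $c_\sharp>0$.

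We first show that $\cM(r)\to0$. Fix $\tau\in(0,\frac12)$ and $\eta>0$, and let $\eps=\eps(8/\tau,\eta)$. For small $r$ we have $(1-\eps)M(9r)<c_\sharp$. So there are points arbitrarily close to $(x_0,T)$ at which $c>(1-\eps)M(9r)$. Lemma~\ref{deplete} with $\rho=2r$ then gives
\[
m(x,s,\tau r/4)<\eta\qquad\forall x\in D_r(x_0),\ s\in[T-r^2,T-\tfrac12\tau^2r^2].
\]
By \eqref{general}, the times $t\le T-\tau^2r^2$ contribute at most $C_\tau\eta$ to $\cM(r/2)$. By the second inequality in \eqref{back}, the later times contribute at most $C\tau^2\cM(2r)$. We fix $\tau$ with $C\tau^2\le\frac12$. As $\eta$ was arbitrary, $\cM(r/2)\le\frac12\cM(2r)+o(1)$, and thus $\cM(r)\to0$.

Next let $(x,t)\in Q_{r/2}$, and let $\cM_j$ and $\cE_j$ denote $\cM$ and $\cE$ at $(x,t,\theta^jr/2)$. For $j\ge k\ge1$, Lemma~\ref{signal} gives
\[
\cE_j\le C\theta^{2k}+C\theta^{-Nk}\cM_{j-k}.
\]
Fix $k$ with $C\theta^{2k}\le\eps_4/2$. For $j\le k$ we have $\cM_j\le C_k\cM(r)$. If $r$ is small, induction with Lemma~\ref{decay} shows that $\cM_j\le2^{k-j}C_k\cM(r)$ for all $j\ge k$. Hence $\sum_j\cM_j\le C\cM(r)$.

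Finally, split $c=h-w$ on $Q_{r/4}$ as in Lemma~\ref{signal}. By (T4), $G(x,y,t-s)\le C\max\{|x-y|,\sqrt{t-s}\}^{-N}$. Therefore $0\le w(x,t)\le C\sum_j\cM_j\le C\cM(r)$ on $Q_{r/4}$. For $s\le r/8$ we obtain
\[
\osc_{Q_s}c\le C\frac sr+C\cM(r).
\]
Letting first $s$ and then $r$ tend to zero completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p>N$ and suppose that $T=\Tm<\infty$. By Lemma~\ref{continuity}, each $x_0\in\Ob$ has a radius $r$ with $\osc_{Q_{2r}(x_0,T)}c\le\vartheta_p$. Mass conservation bounds the right-hand side in Lemma~\ref{smallosc}. So $\int_{D_r(x_0)}n^p(\cdot,t)$ stays bounded as $t\nearrow T$. By compactness of $\Ob$, the norm $\|n(\cdot,t)\|_{L^p(\Omega)}$ is bounded on $(0,T)$, which contradicts Lemma~\ref{local}. Hence the solution is global, and it is unique by the same lemma.

For the large time behavior, fix a small radius $r$. Summing \eqref{general} over a finite cover of $\Omega$ gives
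\[
\int_\Omega n_0\le C_r\sup_{x\in\Ob}m(x,t,r)\qquad\forall t\ge1.
\]
Finitely many applications of \eqref{wh} then provide $\eta>0$ with $m(x,t,r)\ge\eta$ for all $x\in\Ob$ and $t\ge2$. Lemma~\ref{deplete} and the maximum principle yield
\[
\|c(\cdot,t+r^2)\|_{L^\infty(\Omega)}\le(1-\eps(1,\eta))\|c(\cdot,t)\|_{L^\infty(\Omega)}\qquad\forall t\ge2 .
\]
Thus $c$ decays exponentially. In particular $c\le\vartheta_p$ for large times, so Lemma~\ref{smallosc} bounds $n$ in $L^p(\Omega)$ uniformly in time. By Lemma~\ref{local}, $n$ is bounded, and $n(\cdot,t)$, $t\ge1$, is bounded in $C^\alpha(\Ob)$.

Finally, testing the two equations with $n-\overline{n_0}$ and $c$ gives
\[
\ddt\int_\Omega(n-\overline{n_0})^2+\int_\Omega|\nabla n|^2\le C\int_\Omega|\nabla c|^2,\qquad\int_t^\infty\!\!\int_\Omega|\nabla c|^2\le\frac12\int_\Omega c^2(\cdot,t).
\]
By the Poincar\'e inequality, $n-\overline{n_0}$ decays exponentially in $L^2(\Omega)$. Interpolation with the H\"older bound gives exponential decay in $L^\infty(\Omega)$.
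\end{proof}

\end{document}
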